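\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Diff{\mathrm{Diff}}
\newcommand\BDiff{\mathrm{BDiff}}
\newcommand\Ric{\mathrm{Ric}}
\newcommand\ch{\mathrm{ch}}
\newcommand\tr{\operatorname{tr}}
\newcommand\pos{\mathsf{pos}}
\newcommand\calR{\mathscr{R}}
\newcommand\calM{\mathscr{M}}
\newcommand\calC{\mathscr{C}}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{Convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

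\title{On hypersurfaces of spheres and the moduli space\\ of positive scalar curvature concordances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Botvinnik and Wraith proved that the moduli space of positive scalar curvature concordances of a manifold of sufficiently large even dimension has non-trivial rational homotopy in degree $4q$. They proved the same for $k$-positive Ricci curvature, $k\ge 2$. We give a short proof of their theorem. The required family of metrics is induced on hypersurfaces of a round sphere, its Ricci curvature is estimated by the Gauss equation, and it is detected directly by higher torsion.
\end{abstract}

\section{Introduction}

We first describe the result and the idea of the proof informally, and give the definitions afterwards.

Let $g$ be a metric of positive scalar curvature on a compact manifold $M$. A concordance starting at $g$ is a positive scalar curvature metric on $M\times I$ which looks like $g+dt^2$ at the bottom and sides of the cylinder, and like some product at the top. Dividing the space of these by the pseudoisotopies of $M$ gives a moduli space. When $M$ is a disc, Botvinnik and Watanabe \cite{BWa} found rational homotopy in this space outside the stable range. Botvinnik and Wraith \cite{BWr} then showed that its rational homotopy in degree $4q$ is non-zero for every $M$ whose dimension is even and large compared with $q$.

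Our proof of their theorem comes from the following observation. A hypersurface of the unit sphere has positive Ricci curvature if its principal curvatures are bounded and its dimension is large compared with its mean curvature. Any family of hypersurfaces can be brought into this situation by adding to its defining equation a term $|u|^2-|v|^2$ in many new complex variables, and doing so does not change the higher torsion of the family.

\medskip

We now fix the terminology, which follows \cite{BWr}.

\begin{definition}
A metric has \emph{$k$-positive Ricci curvature}, written $Sc_k>0$, if at each point the $k$ smallest eigenvalues of the Ricci tensor have positive sum.
\end{definition}

Positive Ricci curvature implies $Sc_k>0$ for all $k$. When $k$ is the dimension, $Sc_k>0$ is positive scalar curvature.

Let $M$ be a compact $n$-manifold, possibly with boundary, and let $g$ be a metric on $M$ which is a product to infinite order along $\partial M$. Write $\calR_\sqcup(M\times I)_g$ for the space of metrics which agree to infinite order with $g+dt^2$ along $(M\times\{0\})\cup(\partial M\times I)$, and with some product $g_1+dt^2$ along $M\times\{1\}$. The pseudoisotopy group $\Diff_\sqcup(M\times I)$ consists of the diffeomorphisms which agree to infinite order with the identity along the first of these sets and with a product along the second. It acts by pull-back and preserves the subspace $\calC^{\pos_k}_\sqcup(M\times I)_g$ of metrics with $Sc_k>0$. The moduli space of concordances is
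\[
\calM^{\pos_k}_\sqcup(M\times I)_g=\calC^{\pos_k}_\sqcup(M\times I)_g\big/\Diff_\sqcup(M\times I).
\]
The appropriate hypothesis on $g$ is $Sc_{k-1}>0$, which says that $g+dt^2$ is itself such a concordance. Positive scalar curvature is the case $k=n+1$.

\begin{maintheorem}[Botvinnik--Wraith]
For each $q\ge1$ there is $N(q)$, with $N(q)\to\infty$ as $q\to\infty$, with the following property. If $M$ is a compact manifold of even dimension $n>N(q)$, if $2\le k\le n+1$, and if $g$ is any metric on $M$ as above with $Sc_{k-1}>0$, then
\[
\pi_{4q}\calM^{\pos_k}_\sqcup(M\times I)_g\otimes\Q\ne0 .
\]
\end{maintheorem}

\begin{remark}
As in \cite{BWr}, the statement prescribes neither the base point nor the value of $N(q)$. The classes in \cite{BWr} are based at a metric obtained from $g+dt^2$ by gluing in a disc. Ours can likewise be based at a metric which agrees with any given concordance outside any given interior ball. We make no attempt to estimate $N(q)$.
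\end{remark}

The proof in \cite{BWr} starts from the Ricci positive metrics on Hatcher bundles of Botvinnik, Walsh and Wraith \cite{BWW}. These are built with a family version of Perelman's gluing theorem; see \cite{RW} for a refinement with explicit dimension bounds. Non-triviality is then deduced from the Farrell--Hsiang computation, Ebert's injectivity theorem \cite{Eb}, and a doubling map between embedding models of classifying spaces. We use none of these. Apart from classical topology, we quote four formal properties of higher torsion \cite{Ig} and Wolfson's connected sum theorem for a single pair of metrics \cite{Wo}. Both are already among the inputs of the earlier proof, the first by way of \cite{Eb}.

Several of the ideas below are due to others. Lemma \ref{hatcher} is Hatcher's construction, with its torsion computed as in \cite[\S6]{Ig}. The scheme of taking a fibrewise connected sum and detecting it by additivity of torsion comes from Botvinnik, Hanke, Schick and Walsh \cite{BHSW}. The idea that many quadratic terms force positive Ricci curvature goes back to the work of Hern\'andez-Andrade on Brieskorn varieties \cite{He}. Stabilization by a split quadratic form is standard in the theory of generating functions, and its effect on the torsion of Waldhausen's tubes is discussed in \cite{AIS}. What appears to be new is the use of this stabilization to produce Ricci positive families from arbitrary smooth defining functions (Proposition \ref{ricci}).

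Section \ref{torsion} recalls higher torsion and explains how it detects homotopy classes in the moduli space. Section \ref{bundles} constructs the hypersurfaces and computes their curvature and torsion. The Main Theorem is deduced in Section \ref{concordances}.

\section{Classifying spaces and higher torsion}\label{torsion}

\begin{Convention}
We fix $q\ge1$ and put $B=S^{4q}$, with base point $b_0$. Bundles are smooth and have compact fibres, and corners are rounded when necessary. The disc and sphere bundles of a vector bundle $\xi$ are $D\xi$ and $S\xi$.
\end{Convention}

A bundle $E\to B$ with orientable fibre has a higher Franz--Reidemeister torsion class $\tau(E)\in H^{4q}(B;\R)$. The fibre may have boundary and may be disconnected. The unipotence hypothesis of \cite{Ig} holds automatically, since $B$ is simply connected. We need the following properties, which are \cite[Theorem 2.3, Proposition 4.4, Corollary 4.10, and Proposition 3.6 with Corollary 6.2]{Ig} respectively.

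\begin{itemize}
\item[(T1)] $\tau$ is natural under pull-back and vanishes on trivial bundles.
\item[(T2)] If $E=E_1\cup E_2$ is glued along a common codimension zero subbundle of the fibrewise boundaries, then $\tau(E)=\tau(E_1)+\tau(E_2)-\tau(E_1\cap E_2)$.
\item[(T3)] If $E$ has fibre $X$, and $E'$ is an oriented linear disc or sphere bundle with fibre $X'$, then $\tau(E\times_BE')=\chi(X')\tau(E)+\chi(X)\tau(E')$.
\item[(T4)] If $\xi$ is an oriented vector bundle of positive even rank, then $\tau(S\xi)=\kappa_q\,\ch_{4q}(\xi\otimes\C)$. Here $\ch_{4q}$ is the degree $4q$ part of the Chern character, and $\kappa_q\ne0$ depends only on $q$.
\end{itemize}

The group $\Diff_\sqcup(M\times I)$ acts freely on the convex set $\calR_\sqcup(M\times I)_g$. As usual, the slice theorem \cite{Ebin} makes the quotient a model for $\BDiff_\sqcup(M\times I)$. Suppose that $E\to B$ is a bundle with fibre $M\times I$ and structure group $\Diff_\sqcup(M\times I)$, with a fibrewise metric which in local trivializations lies in $\calC^{\pos_k}_\sqcup(M\times I)_g$. Sending $b$ to the class of the metric on $E_b$ defines a map
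\[
\mu:B\to\calM^{\pos_k}_\sqcup(M\times I)_g\subset\BDiff_\sqcup(M\times I)
\]
which classifies $E$. As $M$ need not be orientable, we pass to the fibrewise orientation double cover $\tilde E$ of $E$.

\begin{lemma}\label{detect}
If $\tau(\tilde E)\neq0$, then $[\mu]$ has infinite order in $\pi_{4q}\calM^{\pos_k}_\sqcup(M\times I)_g$.
\end{lemma}

\begin{proof}
Suppose $j[\mu]=0$ with $j\ge1$, and let $p:B\to B$ be a smooth based map of degree $j$. Then $\mu\circ p$ is null-homotopic, so $p^*E$ is trivial, and hence so is $p^*\tilde E$. By (T1), $j\tau(\tilde E)=\tau(p^*\tilde E)=0$, a contradiction.
\end{proof}

\section{Bundles of hypersurfaces: topology and geometry}\label{bundles}

\subsection{Hatcher's construction}

Our starting point is a family of hypersurfaces with non-zero torsion. No curvature condition is imposed on it.

\begin{lemma}\label{hatcher}
There are an even integer $d$ and a smooth family of functions $\varphi_b:S^d\to\R$, $b\in B$, such that $0$ is a regular value of each $\varphi_b$, the function $\varphi_{b_0}$ is the first coordinate $\theta_1$, and the bundle $Z\to B$ with fibres $\varphi_b^{-1}(0)$ has $\tau(Z)\ne0$.
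\end{lemma}

\begin{proof}
The class $\ch_{4q}(\,\cdot\otimes\C)$ is non-zero on a generator of $\pi_{4q}BO\cong\Z$ (Bott), whereas the stable spherical fibrations over $B$ form a finite group (Serre). Take a suitable multiple of the generator and add a trivial bundle. This gives an oriented bundle $\xi$ of even rank $\ell\ge4$ with $\ch_{4q}(\xi\otimes\C)\ne0$, together with a map $\lambda:S\xi\to S^{\ell-1}$ which is a homotopy equivalence on each fibre.

Let $d$ be large and even. Let $T=S^{\ell-1}\times D^{d-\ell}\subset\R^{d-1}$ be a standard tubular neighbourhood of $S^{\ell-1}$, and put $A^0=T\times[-1,0]\subset\R^d$. By general position, $\lambda$ is homotopic to an embedding of $S\xi$ in the interior of $T$, and this extends to a neat embedding of $D\xi$ in $\R^{d-1}\times[0,\infty)$. The normal bundles of the discs $D\xi_b$ are pulled back from a bundle $\eta$ over $B$ of even rank $d-\ell$, with $\xi\oplus\eta$ trivial. Their tubular neighbourhoods form a bundle of handles, and we set
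\[
A=(B\times A^0)\cup_{S\xi\times_BD\eta}(D\xi\times_BD\eta)\ \subset\ B\times\R^d\ \subset\ B\times S^d .
\]

Each $A_b$ is contractible, because the attaching map $S\xi_b\to A^0$ is a homotopy equivalence. Its boundary is obtained from $S^{\ell-1}\times S^{d-\ell}$ by surgery on an $(\ell-1)$-sphere, and so is simply connected. Thus $A_b$ is a disc, by the $h$-cobordism theorem.

Let $Z$ be the fibrewise boundary of $A$. It is obtained from the trivial bundle $B\times\partial A^0$ by replacing $S\xi\times_BD\eta$ with $D\xi\times_BS\eta$. Since odd-dimensional spheres have Euler characteristic zero, (T1)--(T4) give
\[
\tau(Z)=\tau(D\xi\times_BS\eta)-\tau(S\xi\times_BD\eta)=\tau(S\eta)-\tau(S\xi)=-2\kappa_q\,\ch_{4q}(\xi\otimes\C)\neq0 .
\]

By the disc theorem we may apply one diffeomorphism of $S^d$ to all fibres so that $A_{b_0}=\{\theta_1\le0\}$. Choose a smooth function $\varphi$ on $B\times S^d$ with $A=\{\varphi\le0\}$ and with $0$ a regular value on each fibre. Then $\varphi_{b_0}/\theta_1$ is a smooth positive function on $S^d$, and we divide every $\varphi_b$ by it.
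\end{proof}

\subsection{Showing $\Ric>0$ after adding a quadratic form}

Put $a=d+1$, which is odd. Fix a smooth non-decreasing function $\psi$ which equals $0$ on $[0,\frac14]$ and $1$ on $[\frac12,\infty)$. Define smooth functions $f_b$ on $\R^a$ by
\[
f_b(x)=\delta\Bigl(\psi(|x|)\,|x|^2\varphi_b\bigl(x/|x|\bigr)+\bigl(1-\psi(|x|)\bigr)\frac{x_1}{4}\Bigr).
\]
Here $\delta>0$ is chosen so small that, for all $b$,
\begin{equation}\label{small}
\|\nabla^2f_b\|\le2\quad\text{and}\quad|\langle x,\nabla f_b\rangle-2f_b|\le\tfrac13\qquad\text{for }|x|\le1,
\end{equation}
where $\|\cdot\|$ is the operator norm.

For $|x|\ge\frac12$ the function $f_b$ is homogeneous of degree two. Its gradient does not vanish there: the radial part is non-zero where $\varphi_b\neq0$, and the tangential part is non-zero where $\varphi_b=0$. By Euler's identity and compactness, there is $c\in(0,2]$ such that, for all $b$,
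\begin{equation}\label{outer}
\langle x,\nabla f_b\rangle=2f_b\quad\text{and}\quad|\nabla f_b|^2\ge c\qquad\text{for }\tfrac12\le|x|\le1 .
\end{equation}
The constants $a$ and $c$ depend only on choices made for the given $q$.

For integers $r,s\ge0$, write $z=(x,u,v)\in\R^a\times\C^r\times\C^s$, and set
\[
F_b(z)=f_b(x)+|u|^2-|v|^2,\qquad\Sigma^{r,s}_b=\{z:\ |z|=1,\ F_b(z)=0\}.
\]
This is a subset of the unit sphere $S^{m+1}$, where $m=a+2r+2s-2$.

\begin{proposition}\label{ricci}
The sets $\Sigma^{r,s}_b$ are closed orientable hypersurfaces of $S^{m+1}$, and they form a smooth bundle $\Sigma^{r,s}\to B$. If $|r-s|\le1$, the induced metrics satisfy
\[
\Ric\ \ge\ \frac m2-C,\qquad\text{where }\ C=1+\frac{6a+33}{c}.
\]
\end{proposition}

\begin{proof}
We drop $b$, $r$ and $s$ from the notation, and use $\nabla$ and $\Delta$ for Euclidean derivatives. At a point $z\in\Sigma$ we have $|u|^2-|v|^2=-f$, so the radial derivative of $F$ is
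\[
\rho=\langle z,\nabla F\rangle=\langle x,\nabla f\rangle-2f .
\]
The gradient of $F|_{S^{m+1}}$ has squared length
\[
G=|\nabla f|^2+4|u|^2+4|v|^2-\rho^2 .
\]
If $|x|\ge\frac12$, then \eqref{outer} gives $\rho=0$ and $G\ge c$. If $|x|\le\frac12$, then $|u|^2+|v|^2\ge\frac34$, and \eqref{small} gives $|\rho|\le\frac13$ and $G\ge2$. In both cases
\begin{equation}\label{bounds}
G\ge c,\qquad|\rho|\le\tfrac13,\qquad|\rho|/G\le\tfrac16 .
\end{equation}
In particular $0$ is a regular value of each $F_b|_{S^{m+1}}$. This proves the first assertion.

The Hessian of $F|_{S^{m+1}}$ is $\nabla^2F-\rho\langle\cdot,\cdot\rangle$. Let $P$ be the symmetric endomorphism of $T_z\Sigma$ representing its restriction. The shape operator of $\Sigma\subset S^{m+1}$ is then $\pm P/\sqrt G$. Since $\|\nabla^2F\|\le2$, we have $\|P\|\le3$.

The new variables almost cancel in the Laplacian: if $|r-s|\le1$, then
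\[
|\Delta F|=|\Delta f+4(r-s)|\le2a+4 .
\]
As $T_z\Sigma$ has codimension two in Euclidean space, it follows that $|\tr P|\le2a+8+m|\rho|$. For a unit vector $e\in T_z\Sigma$, the Gauss equation and \eqref{bounds} now give
\begin{align*}
\Ric(e,e)&=m-1+\frac{(\tr P)\langle Pe,e\rangle-|Pe|^2}{G}\\
&\ge m-1-\frac{3(2a+8+m|\rho|)+9}{G}\ \ge\ \frac m2-1-\frac{6a+33}{c}.\qedhere
\end{align*}
\end{proof}

\subsection{Showing $\tau(\Sigma^{r,s})\ne0$}

\begin{proposition}\label{same}
For all $r,s\ge0$ we have $\tau(\Sigma^{r,s})=\tau(Z)$.
\end{proposition}

\begin{proof}
Since $\Sigma^{0,0}=Z$, it is enough to remove one complex coordinate at a time. Let $w$ be the last coordinate of $u$ or of $v$. The subbundle $\Sigma'=\{w=0\}$ of $\Sigma=\Sigma^{r,s}$ is then $\Sigma^{r-1,s}$ or $\Sigma^{r,s-1}$.

Along $\Sigma'$ the differentials of $F_b$ and $|z|^2$ vanish on the $w$-plane. This plane is therefore tangent to $\Sigma_b$, and $0$ is a regular value of $w:\Sigma_b\to\C$. So for small $\epsilon>0$ the subbundle $\{|w|\le\epsilon\}$ is isomorphic to $\Sigma'\times D^2$.

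Rotation of the coordinate $w$ preserves each $\Sigma_b$. Hence $\{|w|\ge\epsilon\}$ is isomorphic to $Y\times S^1$, where $Y$ is the subbundle on which $w$ is real and at least $\epsilon$. The two pieces meet in $\Sigma'\times S^1$. By (T1)--(T3),
\[
\tau(\Sigma)=\tau(\Sigma'\times D^2)+\tau(Y\times S^1)-\tau(\Sigma'\times S^1)=\tau(\Sigma')+0-0.\qedhere
\]
\end{proof}

It remains to identify the fibres.

\begin{lemma}\label{sphere}
If $r,s\ge1$, the hypersurfaces $\Sigma^{r,s}_b$ are diffeomorphic to $S^m$, and they have a non-empty open subset $U$ in common.
\end{lemma}

\begin{proof}
For $|x|<\frac14$ the function $f_b$ does not depend on $b$, so neither does $U=\Sigma^{r,s}_b\cap\{|x|<\frac14\}$. This set contains the points with $x=0$ and $|u|^2=|v|^2=\frac12$.

As $B$ is connected, we need only identify the fibre over $b_0$. There $f_{b_0}(x)=\delta x_1\beta(|x|)$, where $\beta(t)=\psi(t)t+\frac14(1-\psi(t))$ is positive and non-decreasing. In particular the poles $\pm e_1$ do not lie on this fibre. Take a point $\omega=(x_\omega,u_\omega,v_\omega)$ of the equator $\{x_1=0\}$, and consider the meridian $z(\alpha)=(\sin\alpha)e_1+(\cos\alpha)\omega$, $|\alpha|<\pi/2$. Along it,
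\[
\frac{F_{b_0}(z(\alpha))}{\cos^2\alpha}=\delta\,\beta(|x(\alpha)|)\,\frac{\sin\alpha}{\cos^2\alpha}+|u_\omega|^2-|v_\omega|^2 .
\]
Now $|x(\alpha)|^2=1-(|u_\omega|^2+|v_\omega|^2)\cos^2\alpha$ is a non-decreasing function of $|\alpha|$. So the right-hand side has positive derivative in $\alpha$ and takes every real value. Each meridian therefore meets $\Sigma^{r,s}_{b_0}$ exactly once, and transversally. Thus $\Sigma^{r,s}_{b_0}$ is the graph of a smooth function over the equator $S^m$.
\end{proof}

Set $N(q)=\max\{q,\,a+2,\,2C\}$. Every odd $m>N(q)$ has the form $a+2r+2s-2$ with $r,s\ge1$ and $|r-s|\le1$. We have therefore proved:

\begin{corollary}\label{family}
For every odd $m>N(q)$ there is an $S^m$-bundle $\Sigma\to B$ with $\tau(\Sigma)\neq0$ and a fibrewise metric of positive Ricci curvature. It contains a non-empty open subset $B\times U$ on which the metric is independent of $b\in B$.
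\end{corollary}

\section{Families of concordances}\label{concordances}

\subsection{Connected sums}

Since our metrics are constant on $B\times U$, the connected sum construction is needed only for a single pair of metrics. We use it in its local form.

\begin{theorem}[Wolfson \cite{Wo}; see also {\cite[Theorem 2.1]{Ho}}]\label{neck}
Let $m\ge3$ and $2\le k\le m$. Let $X$ be a Riemannian $m$-manifold with $Sc_k>0$, and let $V$ be a neighbourhood of an interior point $p$. For all sufficiently small $\epsilon>0$ there is a metric on $X\setminus\{p\}$ with $Sc_k>0$ which agrees with the given one outside $V$, and which near $p$ is the cylinder $\epsilon^2ds^2_{m-1}+dt^2$. Here the cylinder is written in geodesic polar coordinates about $p$, with the radius reparametrized.
\end{theorem}

Hoelzel's theorem in \cite{Ho} gives this for any open convex $O(m)$-invariant cone of curvature operators containing that of $S^{m-1}\times\R$. The condition $Sc_k>0$ defines such a cone when $k\geq2$.

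\subsection{Proof of the Main Theorem}

\begin{proof}
Let $n>N(q)$ be even, put $m=n+1$, and take $\Sigma$ and $U$ from Corollary \ref{family}. Choose any $\bar g\in\calC^{\pos_k}_\sqcup(M\times I)_g$, for instance $g+dt^2$, and a ball $V$ in the interior of $M\times I$.

Apply Theorem \ref{neck} once at a point of $V$ and once at a point of $U$. Use the same $\epsilon$ in both cases, and change the metrics only on compact subsets of $V$ and $U$. The second modification can be made identically in every fibre of $\Sigma$. Truncating the two cylinders and joining them, we obtain a fibrewise metric with $Sc_k>0$ on the bundle of connected sums
\[
E\to B,\qquad E_b=(M\times I)\,\#\,\Sigma_b .
\]
Each $\Sigma_b$ is a standard sphere, and outside $V$ neither the trivial bundle $B\times(M\times I)$ nor the metric $\bar g$ has been altered. So $E$ has fibre $M\times I$, with local trivializations equal to the identity outside $V$. In particular its structure group lies in $\Diff_\sqcup(M\times I)$, and its fibre metrics lie in $\calC^{\pos_k}_\sqcup(M\times I)_g$.

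Let $\Sigma^\circ$ be the bundle $\Sigma$ with the trivial bundle of small open discs in $U$ removed. Then $\tau(\Sigma^\circ)=\tau(\Sigma)$ by (T1) and (T2). The orientation cover $\tilde E$ is the union of a trivial bundle and two copies of $\Sigma^\circ$, glued along trivial sphere bundles. Using (T1) and (T2) again,
\[
\tau(\tilde E)=2\tau(\Sigma)\ne0 .
\]
By Lemma \ref{detect}, the group $\pi_{4q}\calM^{\pos_k}_\sqcup(M\times I)_g$ contains an element of infinite order. Finally, $N(q)\ge q$, so $N(q)\to\infty$.
\end{proof}

\begin{thebibliography}{BHSW}

\bibitem[AIS]{AIS} D. \'Alvarez-Gavela, K. Igusa and M. Sullivan, \emph{Legendrian and Lagrangian higher torsion}, arXiv:2603.28007.

\bibitem[BHSW]{BHSW} B. Botvinnik, B. Hanke, T. Schick and M. Walsh, \emph{Homotopy groups of the moduli space of metrics of positive scalar curvature}, Geom. Topol. \textbf{14} (2010), 2047--2076.

\bibitem[BWW]{BWW} B. Botvinnik, M. Walsh and D. J. Wraith, \emph{Homotopy groups of the observer moduli space of Ricci positive metrics}, Geom. Topol. \textbf{23} (2019), 3003--3040.

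\bibitem[BWa]{BWa} B. Botvinnik and T. Watanabe, \emph{Families of diffeomorphisms and concordances detected by trivalent graphs}, arXiv:2201.11373.

\bibitem[BWr]{BWr} B. Botvinnik and D. J. Wraith, \emph{On the topology of the moduli space of positive scalar curvature concordances}, arXiv:2407.21218.

\bibitem[Ebe]{Eb} J. Ebert, \emph{Diffeomorphisms of odd-dimensional discs, glued into a manifold}, Algebr. Geom. Topol. \textbf{23} (2023); arXiv:2107.00903.

\bibitem[Ebi]{Ebin} D. Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. \textbf{15}, Amer. Math. Soc. (1970), 11--40.

\bibitem[He]{He} H. Hern\'andez-Andrade, \emph{A class of compact manifolds with positive Ricci curvature}, Proc. Sympos. Pure Math. \textbf{27}, Part 1, Amer. Math. Soc. (1975), 73--87.

\bibitem[Ho]{Ho} S. Hoelzel, \emph{Surgery stable curvature conditions}, Math. Ann. \textbf{365} (2016), 13--47. Numbering as in arXiv:1303.6531.

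\bibitem[Ig]{Ig} K. Igusa, \emph{Axioms for higher torsion invariants of smooth bundles}, J. Topol. \textbf{1} (2008), 159--186. Numbering as in arXiv:math/0503250.

\bibitem[RW]{RW} P. Reiser and D. J. Wraith, \emph{A generalization of the Perelman gluing theorem and applications}, arXiv:2308.06996.

\bibitem[Wo]{Wo} J. Wolfson, \emph{Manifolds with $k$-positive Ricci curvature}, in: Variational problems in differential geometry, London Math. Soc. Lecture Note Ser. \textbf{394} (2012), 182--201. See also the proof of Theorem 2.1 in arXiv:0805.4183.

\end{thebibliography}

\end{document}
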